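\documentclass[11pt, a4paper, oneside, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[a4paper, total={6.5in, 10in}]{geometry}
\usepackage{hyperref}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\mk}{\operatorname{mk}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
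\numberwithin{equation}{section}

\title[The metric boundary of stabilizer codes]{An Elementary Approach to the Metric Boundary of Stabilizer Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Austad and Eidesen determined the $C^*$-algebras which arise as limits of Pauli stabilizer codes in the dual propinquity. For qudits of prime dimension $p$, they are the tensor products of $C((\bbZ_p)^r)$, $0\leq r\leq\infty$, with finitely or countably many copies of $M_p(\bbC)$, and each is realized by a metric spectral triple. We give a short, self-contained proof of this theorem. A pigeonhole argument shows that limits of logical Pauli operators span a dense subspace of any limit algebra, so that neither limits of group actions nor the structure theory of ergodic actions is needed. For the converse, we restrict one spectral triple on the UHF algebra of type $p^\infty$ to subalgebras, and approximate each restriction by tensor products of Shor codes.
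\end{abstract}

\maketitle

\section{Introduction}

A stabilizer code $\calC$ stores quantum information in a joint eigenspace of commuting Pauli operators \cite{Got97}. Each logical Pauli operation on $\calC$ has many physical implementations, and the smallest number of sites on which one of them acts defines a length function on the logical labels. By a construction of Connes \cite{Con89}, this length function gives a spectral triple on the logical algebra $A_\calC=B(\calC)$, and hence a compact quantum metric space $(A_\calC,K_\calC)$ in the sense of Rieffel \cite{Rie98,Rie04}.

Austad and Eidesen \cite{AE26} introduced these spaces and compared them in Latr\'emoli\`ere's dual propinquity $\Lambda^{\rm dual}$ \cite{Lat15,Lat17}. For a prime $p$, let $\calQ_p$ be the set of spaces $(A_\calC,K_\calC)$, up to full quantum isometry, where $\calC$ is a stabilizer code on $p$-dimensional qudits with $\dim\calC>1$. Its closure is denoted by $\overline{\calQ_p}$, and its metric boundary is $\partial\calQ_p=\overline{\calQ_p}\setminus\calQ_p$. Write $B_{p,s}$ for the tensor product of $s$ copies of $M_p(\bbC)$, where $0\leq s\leq\infty$, and give $(\bbZ_p)^\infty$ the product topology. The purpose of this article is to give a simpler proof of their classification theorem \cite[Theorem 2]{AE26}.

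\begin{introtheorem}[Austad--Eidesen; cf. Theorems \ref{thm:limits} and \ref{thm:realization}]\label{thm:main}
A $C^*$-algebra underlies a point of $\overline{\calQ_p}$ if and only if it is isomorphic to one of
\begin{align}\label{eq:list}
C((\bbZ_p)^r)\otimes B_{p,s},\qquad r,s\in\{0,1,2,\ldots,\infty\}.
\end{align}
For each of these algebras the point may be chosen to come from a metric spectral triple. In particular, all algebras occurring on $\partial\calQ_p$ are AF, and every algebra in \eqref{eq:list} other than $M_{p^k}(\bbC)$, $1\leq k<\infty$, occurs there.
\end{introtheorem}

To show that a limit has the form \eqref{eq:list}, Austad and Eidesen pass through its symmetries. They obtain a compact limit of the logical label groups from \cite{Gel13}, transfer group identities to it by \cite{AC24}, and make it act ergodically on the limit algebra by \cite{Lat19}. The theory of ergodic actions \cite{OPT80} then supplies generating unitaries, and \cite{AP03} identifies the algebra. We obtain the unitaries directly, as limits of Pauli operators of bounded Lip-norm. The difficulty is to see that there are enough of them, since the dimensions of the codes are unbounded and many small Fourier coefficients could add up to an operator of large norm. This is settled in Lemma \ref{lemma:pauli-approximation} by the pigeonhole principle and Parseval's identity. As in \cite[Theorem 4.7]{AE26}, the argument applies to all Leibniz Lip-norms which are invariant under Pauli conjugation.

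The realizations in \cite{AE26} are built from iterated concatenations of five-qudit codes and from repetition codes, and they require a comparison of commutator norms over the cosets of a subgroup. We use rectangular Shor codes, whose logical lengths are found by counting the sites in a row and a column. We also represent all the algebras \eqref{eq:list} on the same Hilbert space, as subalgebras of $B_{p,\infty}$. Increasing the length of an unwanted generator then changes the Dirac operator by an operator which commutes with the subalgebra, and there is nothing to compare. One tunnel shows that an explicit code with $k$ logical qudits is within $4^{-k}$ of the desired limit.

Several ingredients are adapted from earlier work. Describing a limit through sequences of bounded Lip-norm is the Lip-ultraproduct method of Guido and Isola \cite{GI06}. The averaging in Lemma \ref{lemma:pauli-approximation} is Bogolyubov's device from the theory of almost periodic functions \cite{Bog39}, and the symplectic basis argument in Lemma \ref{lemma:structure} is that of Arveson and Price \cite{AP03}. The codes go back to Shor \cite{Sho95}, see also \cite{BC06}, and Dirac operators with rapidly growing eigenvalues on AF algebras to Christensen and Ivan \cite{CI06}. From \cite{AE26} we keep the Fourier coefficient estimate, the averaging over characters, and the idea of producing a commutative factor by making one logical generator of a qudit long. All the lemmas we use are proved below. The results of \cite{AE26} on minimum code distance are separate from the classification, and we do not revisit them.

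Section \ref{sec:preliminaries} fixes notation and collects the standard facts that we quote. Section \ref{sec:limits} shows that every limit belongs to the list \eqref{eq:list}. Section \ref{sec:boundary} realizes each algebra in the list and completes the proof of Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Notation and conventions}

We fix a prime $p$, and write $\bbF_p=\bbZ_p$ for the integers modulo $p$, $\zeta=e^{2\pi i/p}$, $\bbN=\{1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$. Let $X,Z\in M_p(\bbC)$ be the shift and clock matrices, so that $X^p=Z^p=1$ and $ZX=\zeta XZ$. Put $U=B_{p,\infty}$, with its normalized trace $\tau$, and $V=\bigoplus_{i\in\bbN}\bbF_p$, with its standard basis $(e_i)$. For $x,y\in V$ define
\begin{align*}
u_x=X^{x_1}Z^{x_2}\otimes X^{x_3}Z^{x_4}\otimes\cdots\in U,\qquad
\omega(x,y)=\sum_{j\geq1}(x_{2j}y_{2j-1}-x_{2j-1}y_{2j}).
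\end{align*}
Then $u_xu_y=\zeta^{\omega(x,y)}u_yu_x\in\bbT u_{x+y}$. A \emph{Pauli operator} is a unimodular multiple of some $u_x$. The $u_x$ are orthonormal with respect to $\tau$ and have dense span. Thus the GNS representation of $\tau$, which is faithful, acts on $\ell^2(V)$ with $u_x\delta_0=\delta_x$, and each $a\in U$ is determined by its Fourier coefficients $a_x=\tau(u_x^*a)$.

For $I\subseteq\bbN$, let $V_I$ be the span of $\{e_i\mid i\in I\}$, and let $U_I$ be the closed span of $\{u_x\mid x\in V_I\}$. Suppose that $I$ meets exactly $r$ of the pairs $\{2j-1,2j\}$ in one element and exactly $s$ of them in two. Since $C^*(X)\cong C^*(Z)\cong C(\bbZ_p)$, we have
\begin{align}\label{eq:UI}
U_I\cong C((\bbZ_p)^r)\otimes B_{p,s}.
\end{align}
Up to isomorphism, the algebras \eqref{eq:list} are therefore precisely the $U_I$. We identify $U_{[2k]}$ with $M_{p^k}(\bbC)$.

\subsection{Stabilizer codes}

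On $n$ qudits, a label $(\xi,\eta)\in\bbF_p^n\oplus\bbF_p^n$ acts by $\pi(\xi,\eta)=\bigotimes_iX^{\xi_i}Z^{\eta_i}$, and
\begin{align}\label{eq:cocycle}
\pi(\xi,\eta)\pi(\xi',\eta')=\zeta^{\eta\cdot\xi'}\pi(\xi+\xi',\eta+\eta').
\end{align}
Its \emph{Hamming weight} is the size of its support $\{i\mid(\xi_i,\eta_i)\neq(0,0)\}$. A \emph{stabilizer code} $\calC$ is a nonzero joint eigenspace of $\pi(S)$, where $S$ is a subspace of labels. We recall the following from the stabilizer formalism \cite{Got97}. One has $S\subseteq S^\perp$ for the form $\eta\cdot\xi'-\xi\cdot\eta'$, and $\dim\calC=p^k$ with $k=n-\dim S$. A symplectic basis identifies $\calL_\calC=S^\perp/S$ with $V_{[2k]}$, and $A_\calC=B(\calC)$ with $U_{[2k]}$, in such a way that the labels in a class $x$ act on $\calC$ as multiples of $u_x$. The \emph{quotient length} $\ell_\calC(x)$ is the least Hamming weight of a label in the class $x$.

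\subsection{Length functions and spectral triples}

Let $\ell\colon V_I\to[0,\infty)$ be a length function, that is, a symmetric subadditive function vanishing exactly at $0$, and assume that its balls are finite. The operator $D_\ell$ of multiplication by $\ell$ on $\ell^2(V_I)$ is self-adjoint with compact resolvent, and $\|[D_\ell,u_x]\|\leq\ell(x)$. Hence $(U_I,\ell^2(V_I),D_\ell)$ is a spectral triple. For self-adjoint $a\in U_I$ put $K_\ell(a)=\|[D_\ell,a]\|$, understood as $\infty$ unless $a$ preserves $\dom D_\ell$ and the commutator is bounded. Like every commutator seminorm defined in this way, $K=K_\ell$ is lower semicontinuous and satisfies the Leibniz inequality
\begin{align}\label{eq:leibniz}
\max\{K(\Re(ab)),K(\Im(ab))\}\leq\|a\|K(b)+\|b\|K(a),\qquad a,b\in\dom K.
\end{align}
The seminorm of a code is $K_\calC=K_{\ell_\calC}$. This agrees with the definition in \cite{AE26}, whose twisted regular representation differs from ours only by a diagonal unitary.

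Multiplication by a character $\chi$ of $V_I$ commutes with $D_\ell$ and implements the automorphism $\beta_\chi(u_x)=\chi(x)u_x$. Moreover, $[D_\ell,a]\delta_0=\sum_x\ell(x)a_x\delta_x$ for $a\in\dom K_\ell$. Consequently
\begin{align}\label{eq:two-facts}
K_\ell(\beta_\chi(a))=K_\ell(a)\qquad\text{and}\qquad \ell(x)|a_x|\leq K_\ell(a).
\end{align}
We call a seminorm on $M_{p^k}(\bbC)_{\rm sa}$ \emph{Pauli-invariant} if it is preserved by the action $\alpha_g(a)=u_gau_g^*$ of $V_{[2k]}$. As $\alpha_g=\beta_\chi$ for $\chi=\zeta^{\omega(g,\cdot)}$, every $K_\calC$ is Pauli-invariant.

\subsection{Propinquity}

Let $A$ be a unital $C^*$-algebra, and let $K\colon A_{\rm sa}\to[0,\infty]$ be a lower semicontinuous seminorm which is finite on a dense subspace $\dom K$, has kernel $\bbR1$, and satisfies \eqref{eq:leibniz}. We refer to $\{a\in A_{\rm sa}\mid K(a)\leq1\}$ as the \emph{Lip-ball}. The pair $(A,K)$ is a \emph{Leibniz quantum compact metric space}, and $K$ is a \emph{Lip-norm}, if
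\begin{align*}
\mk_K(\varphi,\psi)=\sup\{|\varphi(a)-\psi(a)|\mid K(a)\leq1\}
\end{align*}
metrizes the weak$^*$-topology on the states. By Rieffel's criterion \cite[Theorem 2.10]{Lat15}, this holds if and only if the intersection of the Lip-ball with the kernel of some state is totally bounded. In that case all bounded subsets of the Lip-ball are totally bounded, and in particular $A$ is separable. A spectral triple is \emph{metric} if its commutator seminorm is a Lip-norm.

A \emph{tunnel} between two such spaces $(A_1,K_1)$ and $(A_2,K_2)$ is a third such space $(C,M)$ with unital $*$-epimorphisms $\rho_i\colon C\to A_i$ such that $K_i(a)=\inf\{M(c)\mid c=c^*,\ \rho_i(c)=a\}$. Its \emph{extent} is the least $\varepsilon$ such that, for both $i$, each state of $C$ is within $\mk_M$-distance $\varepsilon$ of a state factoring through $\rho_i$. The \emph{dual propinquity} $\Lambda^{\rm dual}$ is the infimum of the extents of all tunnels. It is a metric up to full quantum isometry, that is, up to $*$-isomorphisms preserving the Lip-norms \cite{Lat15,Lat17}. Since states compute the norm of a self-adjoint element, a tunnel of extent $\varepsilon$ satisfies
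\begin{align}\label{eq:tunnel-norm}
\|\rho_i(c)\|\leq\|c\|\leq\|\rho_i(c)\|+\varepsilon M(c),\qquad c\in\dom M,\quad i=1,2.
\end{align}
The only tunnels we construct come from the following special case of the bridges of Rieffel and Latr\'emoli\`ere \cite{Rie04,Lat16}.

\begin{lemma}\label{lemma:bridge}
Let $(A,K)$ and $(B,K')$ be Leibniz quantum compact metric spaces, where $A$ and $B$ are $C^*$-subalgebras of $U$ containing its unit. If every element of either Lip-ball is within norm distance $\varepsilon>0$ of an element of the other, then $\Lambda^{\rm dual}((A,K),(B,K'))\leq\varepsilon$.
\end{lemma}

\begin{proof}
On $(A\oplus B)_{\rm sa}$ put $M(a,b)=\max\{K(a),K'(b),\|a-b\|/\varepsilon\}$. This seminorm is densely defined and lower semicontinuous, has scalar kernel, and satisfies \eqref{eq:leibniz} because $aa'-bb'=a(a'-b')+(a-b)b'$. For a state $\mu$ of $A$, the set where $M(a,b)\leq1$ and $\mu(a)=0$ is a bounded subset of the product of the two Lip-balls, so $M$ is a Lip-norm. By the hypothesis and scaling, its quotient seminorms are $K$ and $K'$.

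Every state of $A\oplus B$ has the form $(a,b)\mapsto t\varphi(a)+(1-t)\psi(b)$, where $0\leq t\leq1$ and the states $\varphi,\psi$ may be extended to $U$. With $\nu=t\varphi+(1-t)\psi$, its value differs from both $\nu(a)$ and $\nu(b)$ by at most $\|a-b\|\leq\varepsilon M(a,b)$. The extent is thus at most $\varepsilon$.
\end{proof}

\section{Limits of stabilizer codes}\label{sec:limits}

In this section we determine the possible limit algebras. The only property of codes that enters is Pauli invariance.

\begin{theorem}\label{thm:limits}
Let $K_j$ be a Pauli-invariant Leibniz Lip-norm on $A_j=M_{p^{k_j}}(\bbC)$ for each $j\in\bbN$. If $(A_j,K_j)\to(A,K)$ in the dual propinquity, then $A\cong U_I$ for some $I\subseteq\bbN$.
\end{theorem}

The proof uses three lemmas. The first describes $A$ in terms of sequences, the second approximates the terms of these sequences using boundedly many Pauli operators, and the third identifies the algebra which the limits of Pauli operators generate. We write
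\begin{align*}
\calB(K)=\{a=a^*\mid\|a\|\leq1,\ K(a)\leq1\}.
\end{align*}
A sequence $(a_j)$ with $a_j\in A_j$ is \emph{Lip-bounded} if $\|a_j\|$, $K_j(\Re a_j)$ and $K_j(\Im a_j)$ are bounded. By \eqref{eq:leibniz}, these sequences form a unital $*$-algebra $\calA$. Fix a free ultrafilter $\calF$ on $\bbN$.

\begin{lemma}\label{lemma:sequences}
Let $(A_j,K_j)\to(A,K)$ be a convergent sequence of Leibniz quantum compact metric spaces.
\begin{enumerate}
\item There is a unital $*$-homomorphism $\Phi\colon\calA\to A$ with dense range such that $\|\Phi((a_j))\|=\lim_\calF\|a_j\|$.
\item For every $\varepsilon>0$ there is $N$ such that each $\calB(K_j)$ is covered by $N$ sets of diameter at most $\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose tunnels $(C_j,M_j)$, with maps $\rho_j$ onto $A_j$ and $\theta_j$ onto $A$, whose extents $\varepsilon_j$ tend to zero.

(1) For a Lip-bounded sequence $c=(c_j)$ in the spaces $(C_j,M_j)$, put
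\begin{align*}
\rho(c)=(\rho_j(c_j))\in\calA,\qquad\theta(c)=\lim_\calF\theta_j(c_j)\in A.
\end{align*}
The limit exists in norm, since the elements $\theta_j(c_j)$ lie in a totally bounded set. Both maps are unital $*$-homomorphisms. A self-adjoint element of finite Lip-norm at either end of a tunnel has a lift whose Lip-norm is larger by at most $1$, and \eqref{eq:tunnel-norm} bounds the norm of that lift. Hence $\rho$ is onto $\calA$, and the range of $\theta$ contains $\dom K$. Applying \eqref{eq:tunnel-norm} to $c_j^*c_j$ at both ends gives $\|\theta(c)\|=\lim_\calF\|\rho_j(c_j)\|$. Thus $\Phi(\rho(c))=\theta(c)$ defines the required map.

(2) For $a\in\calB(K_j)$ choose a self-adjoint lift $c$ with $M_j(c)\leq2$, and put $f_j(a)=\theta_j(c)$. By \eqref{eq:tunnel-norm}, all the maps $f_j$ take values in one totally bounded subset of $A$, and
\begin{align*}
\|a-a'\|\leq\|f_j(a)-f_j(a')\|+4\varepsilon_j.
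\end{align*}
Cover that subset by finitely many sets of diameter at most $\varepsilon/2$. Their preimages give the desired cover whenever $\varepsilon_j\leq\varepsilon/8$. The finitely many remaining sets $\calB(K_j)$ are totally bounded.
\end{proof}

The next lemma is the main step. Its bounds do not depend on the size of the matrices.

\begin{lemma}\label{lemma:pauli-approximation}
Let $K$ be a Pauli-invariant seminorm on $M_{p^k}(\bbC)_{\rm sa}$, and suppose that $\calB(K)$ is covered by $N$ sets of diameter at most $\varepsilon$. Then every $a\in\calB(K)$ is within $2\varepsilon$ of a sum $\sum_{x\in P}\lambda_xu_x$, where $|P|\leq(N/\varepsilon)^2$ and
\begin{align*}
|\lambda_x|\leq1,\qquad K(\Re u_x)\leq N/\varepsilon,\qquad K(\Im u_x)\leq N/\varepsilon\qquad\text{for all }x\in P.
\end{align*}
\end{lemma}

\begin{proof}
Write $G=V_{[2k]}$. The orbit of $a$ lies in $\calB(K)$. By the pigeonhole principle there is $T\subseteq G$ with $|T|\geq|G|/N$ such that $\|\alpha_{g-h}(a)-a\|=\|\alpha_g(a)-\alpha_h(a)\|\leq\varepsilon$ for all $g,h\in T$. Therefore $a$ is within $\varepsilon$ of
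\begin{align*}
\frac1{|T|^2}\sum_{g,h\in T}\alpha_{g-h}(a)=\sum_{x\in G}t_xa_xu_x,\qquad\text{where}\quad t_x=\bigg|\frac1{|T|}\sum_{g\in T}\zeta^{\omega(g,x)}\bigg|^2\in[0,1].
\end{align*}
As $\omega$ is nondegenerate on $G$, Parseval's identity gives $\sum_xt_x=|G|/|T|\leq N$. Put
\begin{align*}
P=\{x\in G\mid|a_x|\geq\varepsilon/N\},\qquad\lambda_x=t_xa_x.
\end{align*}
The terms with $x\notin P$ have total norm at most $(\varepsilon/N)\sum_xt_x\leq\varepsilon$, and $|P|\leq(N/\varepsilon)^2$ because $\sum_x|a_x|^2=\tau(a^2)\leq1$. Finally, for $x\in P$ we have
\begin{align*}
u_x=\frac1{|G|}\sum_{g\in G}\frac{\zeta^{-\omega(g,x)}}{a_x}\,\alpha_g(a).
\end{align*}
Each $\alpha_g(a)$ is self-adjoint with $K(\alpha_g(a))\leq1$, so $K(\Re u_x)$ and $K(\Im u_x)$ are at most $1/|a_x|\leq N/\varepsilon$.
\end{proof}

The last lemma is a version of \cite[Theorem 3.1]{AP03}, and we include its short proof.

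\begin{lemma}\label{lemma:structure}
Let $A$ be a separable unital $C^*$-algebra, and let $W\supseteq\bbT1$ be a group of unitaries with dense span in $A$. Suppose that all $p$th powers and all group commutators in $W$ are scalar, and that some state $\mu$ vanishes on $W\setminus\bbT1$. Then $A\cong U_I$ for some $I\subseteq\bbN$.
\end{lemma}

\begin{proof}
The quotient $\Gamma=W/\bbT1$ is a vector space over $\bbF_p$, and the relation $vv'=\zeta^{\omega'(v,v')}v'v$ defines an alternating bilinear form $\omega'$ on it. Representatives of distinct classes are orthonormal with respect to $\mu$. Hence they are linearly independent, and $\Gamma$ is countable by separability.

Let $\Gamma'$ be a linear complement of the radical of $\omega'$, and enumerate its elements. We choose mutually orthogonal pairs $(f,f')$ in $\Gamma'$ with $\omega'(f',f)=1$. If the finitely many pairs chosen so far span $H\neq\Gamma'$, then $\Gamma'=H\oplus H^\perp$, with $H^\perp$ taken in $\Gamma'$. Let $f$ be the $H^\perp$-component of the first element outside $H$, and use nondegeneracy to find $f'\in H^\perp$. The resulting pairs span $\Gamma'$. Adjoining a basis of the radical, we obtain an isomorphism $(\Gamma,\omega')\cong(V_I,\omega)$ for a suitable $I$.

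Lift each $e_i$, $i\in I$, to $v_i\in W$, rescaled so that $v_i^p=1$. The $v_i$ satisfy the same power and commutation relations as the $u_{e_i}$, and these relations determine the products and adjoints of ordered monomials. Thus $u_x\mapsto\prod_{i\in I}v_i^{x_i}$, with the factors in increasing order, is a $*$-isomorphism from the span of $\{u_x\mid x\in V_I\}$ onto the span of $W$. It is isometric on the $C^*$-algebra $U_J$ for every finite $J\subseteq I$, so it extends to an isomorphism $U_I\to A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limits}]
Take $\Phi$ from Lemma \ref{lemma:sequences}. The Lip-bounded sequences of Pauli operators form a group of unitaries in $\calA$. We verify the hypotheses of Lemma \ref{lemma:structure} for its image $W$ under $\Phi$.

By the norm formula, $\Phi$ sends a sequence which is scalar for $\calF$-almost all $j$ to a scalar. Hence $p$th powers and commutators in $W$ are scalar. The same formula shows that $\mu(\Phi((a_j)))=\lim_\calF\tau(a_j)$ is well defined, unital and contractive, so it extends to a state of $A$. Nonscalar Pauli operators have trace zero, and therefore $\mu$ vanishes on $W\setminus\bbT1$.

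To see that $W$ has dense span, take $a_j\in\calB(K_j)$ and $\varepsilon>0$. By Lemma \ref{lemma:sequences}(2), we may apply Lemma \ref{lemma:pauli-approximation} to all the $a_j$ with the same $N$. After padding the sums with terms $0\cdot1$, we obtain
\begin{align*}
\bigg\|a_j-\sum_{i=1}^n\lambda_{i,j}v_{i,j}\bigg\|\leq2\varepsilon,\qquad|\lambda_{i,j}|\leq1,
\end{align*}
where $n$ is independent of $j$ and each $v_i=(v_{i,j})_j$ is a Lip-bounded sequence of Pauli operators. Hence $\Phi((a_j))$ is within $2\varepsilon$ of $\sum_i(\lim_\calF\lambda_{i,j})\Phi(v_i)$, which lies in the span of $W$. Since such sequences $(a_j)$ span $\calA$ and $\Phi$ has dense range, the proof is complete.
\end{proof}

\section{The metric boundary}\label{sec:boundary}

We now realize each $U_I$ as a limit of codes with ordinary Hamming weight.

\subsection{Shor codes}

The building block is a code for one qudit in which the lengths of the logical $X$ and the logical $Z$ can be chosen independently.

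\begin{lemma}\label{lemma:shor}
For all $m,n\geq1$ there is a $p$-dimensional stabilizer code $\calS_{m,n}$ on $mn$ qudits on which the logical operator $X^aZ^b$ has quotient length
\begin{align}\label{eq:shor}
m\mathbf1_{\{a\neq0\}}+n\mathbf1_{\{b\neq0\}}-\mathbf1_{\{ab\neq0\}},\qquad a,b\in\bbF_p.
\end{align}
\end{lemma}

\begin{proof}
Arrange the qudits in $n$ rows of length $m$, so that a label is a pair $(\xi,\eta)$ of $n\times m$ matrices. Let $L$ be the space of labels for which $\xi$ is constant along each row and all rows of $\eta$ have the same sum. Define $q\colon L\to\bbF_p^2$ by $q(\xi,\eta)=(a,b)$, where $a$ is the common column sum of $\xi$ and $b$ is the common row sum of $\eta$. Filling the first row of $\xi$ with $a$, the first column of $\eta$ with $b$, and all other entries with zero gives a preimage of $(a,b)$ whose weight is \eqref{eq:shor}. No preimage has smaller weight, since its support contains an entire row if $a\neq0$ and meets every row if $b\neq0$.

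Put $S=\ker q$. Two labels in $L$ with images $(a,b)$ and $(a',b')$ satisfy $\eta\cdot\xi'=ba'$. Hence $L\subseteq S^\perp$, and equality holds because $\dim L=mn+1$ and $\dim S=mn-1$. By \eqref{eq:cocycle}, $\pi$ restricts to a representation of $S$. Its fixed space $\calS_{m,n}$ has dimension $p$, this being the trace of $|S|^{-1}\sum_{s\in S}\pi(s)$. Again by \eqref{eq:cocycle}, the restriction of $\pi(\xi,\eta)$ to $\calS_{m,n}$, for $(\xi,\eta)\in L$, depends only on $(a,b)$, and these restrictions multiply like the matrices $X^aZ^b$.
\end{proof}

Let $w=(w_i)_{i\in\bbN}$ be a sequence of integers with $w_i\geq(2p)^i$. For $k\geq1$ and $x\in V$ set
\begin{align*}
\calC_{w,k}=\bigotimes_{j=1}^k\calS_{w_{2j-1},w_{2j}},\qquad
\ell_w(x)=\sum_{i\geq1}w_i\mathbf1_{\{x_i\neq0\}}-\sum_{j\geq1}\mathbf1_{\{x_{2j-1}x_{2j}\neq0\}}.
\end{align*}
The stabilizer space of a tensor product is the direct sum of those of the factors, and Hamming weights add. By Lemma \ref{lemma:shor}, the quotient length of $\calC_{w,k}$ is therefore the restriction of $\ell_w$ to $V_{[2k]}$. In particular, $\ell_w$ is a length function on $V$. We have $\ell_w(x)\geq w_i$ whenever $x_i\neq0$, so grouping vectors by the position of their last nonzero coordinate gives
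\begin{align}\label{eq:tail}
\sum_{x\in V\setminus V_{[n]}}\frac1{\ell_w(x)}\leq\sum_{i>n}\frac{p^i}{w_i}\leq2^{-n},\qquad n\geq0.
\end{align}
Thus the balls of $\ell_w$ are finite. We write $D_w=D_{\ell_w}$, and we use $K_w$ both for the seminorm $K_{\ell_w}$ on $U$ and for its restrictions to subalgebras.

\begin{lemma}\label{lemma:triple}
Let $w$ be as above, and let $J\subseteq I\subseteq\bbN$.
\begin{enumerate}
\item The spectral triple $(U_I,\ell^2(V),D_w)$ is metric.
\item Each element of the Lip-ball of $(U_I,K_w)$ is within $\sum_{x\in V_I\setminus V_J}\ell_w(x)^{-1}$ of an element of the Lip-ball of $(U_J,K_w)$.
\item For $\calC=\calC_{w,k}$ we have $(A_\calC,K_\calC)=(U_{[2k]},K_w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:two-facts}, $K_w$ has scalar kernel, and every $a$ in the Lip-ball satisfies $|a_x|\leq\ell_w(x)^{-1}$ for $x\neq0$. By \eqref{eq:tail}, the Fourier series of $a$ converges absolutely, and the elements of the Lip-ball with trace zero lie within $2^{-n}$ of the unit ball of the finite-dimensional algebra $U_{[n]}$. Rieffel's criterion gives (1).

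For (2), the element $\sum_{x\in V_J}a_xu_x$ is within the stated distance of $a$. It is the Haar average of $\beta_\chi(a)$ over the compact group of characters of $V$ which are trivial on $V_J$. It therefore belongs to the Lip-ball, which is closed, convex and, by \eqref{eq:two-facts}, invariant.

For (3), let $D'$ be multiplication by $\ell_w$ on $\ell^2(V_{\bbN\setminus[2k]})$. On $\ell^2(V)=\ell^2(V_{[2k]})\otimes\ell^2(V_{\bbN\setminus[2k]})$ we have $D_w=D_{\ell_\calC}\otimes1+1\otimes D'$, and $a\in U_{[2k]}$ acts as $a\otimes1$. Its commutator with $D_w$ is thus $[D_{\ell_\calC},a]\otimes1$.
\end{proof}

\subsection{Realizing the limits}

To approximate $U_I$, we take $k$ Shor codes and lengthen the logical generators whose indices are not in $I$.

\begin{theorem}\label{thm:realization}
Let $I\subseteq\bbN$ and $w_i=(2p)^i$. For $k\geq1$ put $\calC_k=\calC_{w',k}$, where $w'_i=(2p)^{2k}$ for $i\in[2k]\setminus I$ and $w'_i=w_i$ otherwise. Then
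\begin{align*}
\Lambda^{\rm dual}\big((A_{\calC_k},K_{\calC_k}),(U_I,K_w)\big)\leq4^{-k}.
\end{align*}
Hence the metric spectral triple $(U_I,\ell^2(V),D_w)$ defines a point of $\overline{\calQ_p}$.
\end{theorem}

\begin{proof}
The function $\ell_{w'}-\ell_w$ is bounded and depends only on coordinates outside $I$. Multiplication by it commutes with $U_I$, so $K_w=K_{w'}$ on $U_I$. By Lemma \ref{lemma:triple}(3), the two spaces to be compared are therefore $(U_{[2k]},K_{w'})$ and $(U_I,K_{w'})$.

Put $J=I\cap[2k]$. Every vector in $V_{[2k]}\setminus V_J$ has a nonzero coordinate in $[2k]\setminus I$, and every vector in $V_I\setminus V_J$ lies outside $V_{[2k]}$. Using \eqref{eq:tail} for the second sum, we find
\begin{align*}
\sum_{x\in V_{[2k]}\setminus V_J}\frac1{\ell_{w'}(x)}\leq\frac{p^{2k}}{(2p)^{2k}}=4^{-k},\qquad
\sum_{x\in V_I\setminus V_J}\frac1{\ell_{w'}(x)}\leq4^{-k}.
\end{align*}
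By Lemma \ref{lemma:triple}(2), every element of either Lip-ball is within $4^{-k}$ of an element of the Lip-ball of $(U_J,K_{w'})$, which is contained in both. Lemma \ref{lemma:bridge} gives the bound.
\end{proof}

For example, $I=\varnothing$ gives the limit $\bbC$, the set of even integers gives the continuous functions on the Cantor set, and $I=\bbN$ gives the UHF algebra of type $p^\infty$, which is the CAR algebra when $p=2$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The seminorms $K_\calC$ are Pauli-invariant, so by Theorem \ref{thm:limits} the algebra of any point of $\overline{\calQ_p}$ is isomorphic to some $U_I$. By Theorem \ref{thm:realization}, every $U_I$ carries a metric spectral triple defining a point of $\overline{\calQ_p}$. By \eqref{eq:UI}, these are exactly the algebras \eqref{eq:list}. Each is AF, being the closure of the union of the finite-dimensional algebras $U_{I\cap[n]}$. Finally, the algebra of a point of $\calQ_p$ is $M_{p^k}(\bbC)$ for some $k\geq1$, so a point of $\overline{\calQ_p}$ with any other algebra lies in $\partial\calQ_p$.
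\end{proof}

\end{document}
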